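\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{theorem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{change}
\theorembodyfont{\sl}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{Remark}[equation]{Remark}
\newenvironment{proof}[1][Proof]{\trivlist\item[\hskip\labelsep{\bf #1}]}{~\hspace{\fill}$\square$\endtrivlist}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calW}{\mathcal W}
\newcommand{\frg}{\mathfrak g}
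\newcommand{\frd}{\mathfrak d}
\newcommand{\rmH}{\mathrm H}
\newcommand{\de}{\mathrm d}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Geometric quadratic Chabauty in almost all residue disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a curve over $\Q$ of genus $g\geq2$ with a rational point, whose jacobian has Mordell-Weil rank $r$ and N\'eron-Severi rank $\rho$. Edixhoven and Lido bound the number of rational points in a $p$-adic residue disk by a computation modulo $p^2$, under the hypothesis that a certain $\F_p$-algebra is finite.

We prove that for $r<g+\rho-1$ this hypothesis holds in all but $O(p^{1-\delta})$ of the roughly $p$ residue disks, with $\delta>0$ and the implied constant depending only on $g$. For $r<g+\rho-2$ the algebra is even zero in all but $O(p^{1-\delta})$ disks, and the whole geometric quadratic Chabauty set has $O(p^{1-\delta})$ elements. For the classical Chabauty set, with $r\leq g-2$, we get $O(p^{2/3})$. An example shows that exceptional disks can occur for every $p$.

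\noindent Keywords: rational points, quadratic Chabauty, Coleman functions, Stepanov's method.
\end{abstract}

\tableofcontents

\section{Introduction}

A curve over $\Q$ of genus $g\geq2$ has finitely many rational points, by Faltings's theorem~\cite{Fal}, and the most successful ways of finding them are $p$-adic. Chabauty~\cite{Cha} confines them to the closure of the Mordell-Weil group, which meets the curve in a finite set when the rank $r$ is less than $g$. Edixhoven and Lido~\cite{EL} replace the jacobian by a torsor over it of dimension $g+\rho-1$, with $\rho$ the N\'eron-Severi rank. They obtain a finite set when $r<g+\rho-1$, the range of the quadratic Chabauty method of Balakrishnan and Dogra~\cite{BD1}.

The main theorem of \cite{EL}, Theorem~4.12, attaches to each residue disk an $\F_p$-algebra $\ol A$, computed from points modulo $p^2$. It says that \emph{if} $\ol A$ is finite, then its dimension bounds the number of rational points in the disk. In Remarks~4.13 and~4.14 there, the authors expect that for $r\leq g+\rho-2$ some prime makes $\ol A$ finite in every disk, and that for $r<g+\rho-2$ the bound is usually sharp.

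The purpose of this article is to prove both expectations for almost all disks, uniformly in the curve and the prime. This is Theorem~\ref{thm:main}. Nothing is assumed about $p$-adic regulators, about the order of $J(\F_p)$, or about the reduction being ordinary. Theorem~\ref{thm:count} deduces bounds for the entire Chabauty set, with no finiteness hypothesis. The word `almost' cannot be removed: for the curve of Section~\ref{sec:example}, the first expectation fails at every prime.

The bounds for Chabauty sets due to Coleman~\cite{Col1}, Balakrishnan and Dogra~\cite{BD2} and Betts~\cite{Bet} allow points in every residue disk, and so are at least of order $p$. We know of no earlier general bound that is $o(p)$, even for classical Chabauty. For a given curve one can get around an infinite $\ol A$ by raising the precision, as in~\cite{DHS}; see~\cite{HLLMP} for recent computations with the geometric method.

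Our counting argument is Stepanov's method, in the form in which Mit'kin~\cite{Mit} and Heath-Brown~\cite{HB} applied it to the truncated logarithm. Ghosh and Ward~\cite{GW} extended this to finite polylogarithms, which Besser~\cite{Bes2} had related to values of Coleman functions at Teichm\"uller points. We construct analogous functions for the torsor of~\cite{EL}, and show that each disk in which the criterion fails gives an algebraic relation between their values. Geometry modulo $p^2$ is also the basis of the jet space method of Buium~\cite{Bui} (see also~\cite{DP}), which counts points over $\ol\F_p$ and gives bounds larger than $p$.

Section~\ref{sec:results} recalls the criterion and states the results. Sections~\ref{sec:coord}--\ref{sec:frob} put the torsor, its integral points and the curve in common coordinates. Section~\ref{sec:count} does the counting, and Section~\ref{sec:proofs} proves the theorems. Section~\ref{sec:remarks} says what remains open.

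\section{The criterion, and the results}\label{sec:results}

We use the notation of \cite[\S\S2--4]{EL}. Let $C$ be a proper, flat, regular model over $\Z$ of a geometrically connected curve of genus $g\geq2$, smooth over $\Z[1/n]$, and let $b\in C(\Z)$. Let $J$ be the N\'eron model of the jacobian, $r$ the rank of $J(\Z)$, and $\rho$ the rank of the group of symmetric morphisms $J_\Q\to J_\Q^\vee$. Let $m$ be the least common multiple of the exponents of the component groups of $J$.

The $\Gm^{\rho-1}$-torsor $T\to J$ is the product of the pullbacks
\[
T_i=(\mathrm{id},\,m{\cdot}\circ\mathrm{tr}_{c_i}\circ f_i)^*P^\times,\qquad 1\leq i\leq\rho-1,
\]
of the Poincar\'e biextension. The $f_i\colon J\to J^\vee$ are such that the $f_i+f_i^\vee$ form a basis of a subgroup of $2$-power index in the group of symmetric morphisms of degree zero on $C_\Q$. The $c_i\in J^\vee(\Z)$ make the $T_i$ trivial on $C_\Q$. We fix one of the finitely many opens $U$ of the smooth locus of $C$ that consist of one geometrically irreducible component in each fibre. On it, the Abel-Jacobi map $j_b$ lifts to $\wt{j_b}\colon U\to T$.

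Let $p\nmid 2n$ be a prime. The \emph{geometric quadratic Chabauty set} of $U$ is
\[
Z:=\wt{j_b}^{-1}\bigl(\ol{T(\Z)}\bigr)\subset U(\Z_p)=C(\Z_p),
\]
where the bar denotes closure in $T(\Z_p)$. It contains $U(\Z)$. A point over $\F_p$ used as a subscript denotes the subset of points that reduce to it.

Let $x_1,\ldots,x_r$ be a basis of the free $\Z$-module $J(\Z)_0$. Let $u\in C(\F_p)$ and $t:=\wt{j_b}(u)$, and suppose that $T(\Z)_t$ has an element, lying over $x_u\in J(\Z)$. For $z\in\Z^r$ there is a unique $\kappa(z)\in T(\Z)_t$ over $x_u+(p-1)\sum z_ix_i$. By \cite[Theorem~4.10]{EL}, $\kappa$ extends to an analytic map from $\Z_p^r$ onto $\ol{T(\Z)_t}$. Modulo $p^2$ it is a polynomial map $\ol\kappa$ of degree at most $2$, from $\A^r_{\F_p}$ to the affine space whose $\F_p$-points are $T(\Z/p^2\Z)_t$. In that space, $U(\Z/p^2\Z)_u$ gives a line. The inverse image of this line under $\ol\kappa$ is, by definition, $\Spec\ol A_u$. If $T(\Z)_t$ is empty we put $\ol A_u:=0$. Theorem~4.12 of \cite{EL} gives:
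\begin{equation}\label{eq:EL}
\text{if $\ol A_u$ is finite, then}\quad \#U(\Z)_u\leq\#Z_u\leq\dim_{\F_p}\ol A_u.
\end{equation}

Let $d$ be the dimension of $\ol{T(\Z)}$, that is, the generic rank of $\kappa$; by~\eqref{eq:kappa} below it does not depend on the disk. Let $d_0$ be the dimension of the closure of $J(\Z)$ in $J(\Z_p)$. Then $d_0\leq d\leq\min(r,d_0+\rho-1)$. We put
\[
N:=2g+\rho-2 .
\]
\emph{All implied constants in this article depend only on $g$.} Note that $\rho\leq g^2$. The next two theorems are proved in Section~\ref{sec:proofs}.

\begin{Theorem}\label{thm:main}
Let $p$ be a prime not dividing $2mn$.
\begin{enumerate}
\item[(a)] If $r\leq g+\rho-2$, then $\ol A_u$ is finite for all but
$O\bigl(p^{\,1-(g+\rho-1-r)/(2N)}\bigr)$ of the $u\in C(\F_p)$.
\item[(b)] If $d\leq g+\rho-3$, in particular if $r\leq g+\rho-3$, then $\ol A_u=0$ for all but
$O\bigl(p^{\,1-(g+\rho-2-d)/(2N)}\bigr)$ of the $u\in C(\F_p)$.
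\item[(c)] If $d_0\leq g-2$, then $\ol A_u=0$ for all but
$O\bigl(p^{\,(g-d_0)/(2g-2d_0-1)}\bigr)$ of the $u\in C(\F_p)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:count}
There is a $p_0$, depending only on $g$, such that the following hold for every prime $p>p_0$ not dividing $mn$.
\begin{enumerate}
\item[(a)] If $r=g+\rho-2$, then $\#Z\leq 2^{\rho-1}\#C(\F_p)+O(1)$.
\item[(b)] If $d\leq g+\rho-3$, then $\#Z=O\bigl(p^{\,1-(g+\rho-2-d)/(2N)}\bigr)$.
\item[(c)] If $d_0\leq g-2$, then $\#Z=O\bigl(p^{\,(g-d_0)/(2g-2d_0-1)}\bigr)$, and so $\#Z=O(p^{2/3})$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
There are $p+O(\sqrt p)$ residue disks, so the proportion of exceptional ones tends to zero. When $\ol A_u=0$, the bound~\eqref{eq:EL} is sharp. Parts (b) and (c) put no condition on $r$.
\end{Remark}

\begin{Remark}
The proofs apply to the product of any subset of the $T_i$, with $\rho-1$ replaced by the number of factors. For the empty subset we have $T=J$, and the condition $p\nmid m$ is not used. Theorem~\ref{thm:count}(c) then bounds the classical Chabauty set $C(\Q_p)\cap\ol{J(\Q)}$.
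\end{Remark}

\section{From the torsor to a Heisenberg group}\label{sec:coord}

Up to the end of Section~\ref{sec:proofs} we assume that $p\nmid2mn$ and that $p$ is larger than a constant depending on $g$. For Theorem~\ref{thm:main} this is no loss. We work over $\Z_p$, and put $k:=\ol\F_p$. The coordinates in this section are a form of the local $p$-adic height; compare \cite{Col2}, \cite[\S9.3]{EL} and~\cite{BMS}.

Let $J^\natural$ be the universal vector extension of $J$ (see~\cite{MM}), and $V$ its vector part, also viewed as a $\Z_p$-module. Let
\[
H:=\Lie J^\natural\supset V,\qquad W:=\Lie\Gm^{\rho-1},\qquad T^\natural:=T\times_JJ^\natural .
\]
The module $H^\vee$ of invariant differentials is $\rmH^1_{\mathrm{dR}}(J)$. We let $\phi\colon H\to H$ be the transpose of the crystalline Frobenius, and $\alpha$ the tautological $H$-valued invariant form on $J^\natural$. Regular functions on $J^\natural$ are constant, as this is so over $\Q_p$ by \cite[Corollary~2.7]{Col3}. Hence all regular differential forms on $J^\natural$, and on its powers, are invariant.

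\begin{Lemma}\label{lem:bracket}
The torsor $T^\natural\to J^\natural$ has a $W$-valued connection form $\xi$ that vanishes on the $V$-orbits. There is an alternating pairing $[\ ,\ ]\colon H\times H\to W$ with $\de\xi=-\frac12[\alpha,\alpha]$. Its values span $W$, and
\[
[V,V]=0,\qquad [\phi h,\phi h']=p\,[h,h'],\qquad \phi H=V+pH .
\]
\end{Lemma}

\begin{proof}
The obstruction to a connection on $T_i$ lies in $\rmH^1(J,\calO)\otimes\omega_J$, with $\omega_J$ the module of invariant forms. By the universal property, $\rmH^1(J,\calO)$ pulls back to zero on $J^\natural$. So there is a connection form that is locally the sum of $\de\log$ of a fibre coordinate of $T_i$ and a section of $\calO_{J^\natural}\otimes\omega_J$. It vanishes on the $V$-orbits. Its curvature is an invariant $2$-form. This defines the pairing, and shows that $[V,V]=0$.

Up to sign, the $i$th component of the pairing is the Chern class of $T_i$ in $\rmH^2_{\mathrm{dR}}(J)=\bigwedge^2H^\vee$, and Frobenius multiplies this class by $p$. Frobenius maps $\omega_J$ into $pH^\vee$, so $\phi H\subset V+pH$. Both have index $p^g$ in $H$.

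It remains to show that the Chern classes are independent modulo $p$. As maps $H\to H^\vee$ they are induced, up to sign, by the $m(f_i+f_i^\vee)$, and these are independent in $\Hom(J_\Q,J^\vee_\Q)\otimes\F_p$ because $p\nmid2m$. Suppose that $f\colon J_\Q\to J_\Q^\vee$ induces zero on $H/pH$. By Dieudonn\'e theory $f_{\F_p}=pf'$ for some $f'$. The map induced by $f'$ on crystalline cohomology respects the Hodge filtrations, as these are direct summands and $f$ respects them. Since $p>2$, $f'$ lifts to $\Z_p$ by \cite[Chapter~V]{Mes}. So $f$ kills $J_\Q[p]$, and is divisible by $p$.
\end{proof}

Let $\frg:=H\oplus W$ be the Lie algebra with this bracket and with $W$ central. Let $G$ be the affine space $\frg$ with the group law
\[
hh':=h+h'+\tfrac12[h,h'] .
\]
It has dimension $N+1$. The $\frg$-valued form $\Omega:=(\alpha,\xi)$ trivialises the tangent bundle of $T^\natural$.

We use Coleman functions on smooth quasi-projective $\Z_p$-schemes with geometrically connected fibres, as constructed by Besser~\cite{Bes1}. The theory is Galois equivariant, and we take coefficients in $\Q_p$. We need the following facts.
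\begin{itemize}
\item Coleman functions form an algebra, and are given by power series on residue polydisks. They include the regular functions and, on an affine scheme $X$, the elements of the weak completion $\calO(X)^\dagger$.
\item They are stable under pullback by morphisms of schemes and of weak completions.
\item A closed $1$-form with Coleman coefficients has a Coleman primitive, unique up to a constant.
\end{itemize}
Hence there is a $G$-valued Coleman function $L=(\ell,\theta)$ on $T^\natural$ with $L^{-1}\de L=\Omega$, that is,
\[
\de\ell=\alpha,\qquad \de\theta=\xi+\tfrac12[\ell,\alpha].
\]
It is unique up to left translation. For now we let it vanish at a point of $T(\Z)$ over $0\in J^\natural$. Uniqueness of primitives shows that $\ell$ comes from a homomorphism on $J^\natural$, and that
\begin{equation}\label{eq:equiv}
L(t+v)=L(t)\,v,\qquad L(\zeta t)=L(t)\qquad(v\in V,\ \zeta\in\{\pm1\}^{\rho-1}).
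\end{equation}

Let $t,t'\in T^\natural(\Z_p)$ be congruent modulo $p$. In \'etale coordinates, all partial derivatives of $L(t)^{-1}L$ at $t$ are integral, by the differential equation. As $p^j/j!\in p^2\Z_p$ for $j\geq2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
L(t)^{-1}L(t')\in p\frg,\qquad L(t)^{-1}L(t')\equiv\Omega(t'-t)\pmod{p^2\frg}.
\end{equation}
The same holds for two congruent points with values in the weak completion of a smooth $\Z_p$-algebra.

\section{Parametrisation of all integral points}\label{sec:param}

We need to describe the maps $\kappa$ of all the disks at once. Let $\Gamma$ be the inverse image of $J(\Z)$ in $J^\natural(\Z_p)$. Each $y\in\Gamma$ has lifts to $T^\natural(\Z_p)$ whose first component is in $T(\Z)$. They differ by signs, so $L$ takes the same value $L(y)$ on all of them.

Lift each $x_i$ to a $y_i\in\Gamma$ that reduces to $0$ in $J^\natural(\F_p)$. Then $\bigoplus\Z y_i\oplus V$ has finite index in $\Gamma$, and we get
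\[
\iota\colon\Gamma\longrightarrow\Gamma\otimes\Q=\Q^r\oplus V_{\Q_p}\subset\Q_p^r\oplus V_{\Q_p}.
\]
Let $M:=\iota(\Gamma)+\Z_p^r$. It contains $\Z_p^r\oplus V$ with finite index, so it is a $\Z_p$-lattice of rank $r+g$.

\begin{Proposition}\label{prop:K}
The submodule $\Z_p^r$ is a direct summand of $M$. There is a polynomial map $K\colon M_{\Q_p}\to G_{\Q_p}$ with $L(y)=K(\iota(y))$ for all $y\in\Gamma$. Its $H$-component has degree at most $1$, and its $W$-component has degree at most $2$.
\end{Proposition}

\begin{proof}
A point of $J^\natural(\F_p)$ is a line bundle with integrable connection on $J^\vee_{\F_p}$. Its $p$th power is the Frobenius pullback of that bundle, with the canonical connection. By Cartier descent, the $p$-torsion of $J^\natural(\F_p)$ therefore maps to $0$ in $J(\F_p)$.

Now let $y\in\Gamma$ with $py\in\bigoplus\Z y_i$. Then $y$ lies over $J(\Z)_0$, so $y\in\bigoplus\Z y_i\oplus V$, and its $V$-component must be zero. Hence $\Gamma/\bigoplus\Z y_i$ has no $p$-torsion, and neither has $\Gamma$. If $p\,\iota(y)\in\Z_p^r$, then $pay\in\bigoplus\Z y_i$ for some $a$ prime to $p$, and so $\iota(y)\in\Z_p^r$. This proves the first claim.

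For the second claim we use the theorem of the cube. For $I\subset\{1,2,3\}$ let $\sigma_I\colon J^3\to J$ be the sum of the coordinates in $I$. The biextension structure trivialises the alternating product of the $\sigma_I^*T$, over $\Z$. Consider the scheme of tuples $(t_I)$ in $(T^\natural)^8$ that lie over the partial sums of a point of $(J^\natural)^3$ and whose alternating product is this trivialisation. It is a torsor over $(J^\natural)^3$ under a split torus.

On this scheme, the Coleman function $\sum(-1)^{|I|}\theta(t_I)$ has differential $\sum(-1)^{|I|}t_I^*\xi$, because the bracket terms cancel. This form comes from $(J^\natural)^3$, and is therefore invariant. Over each of the three axes, the factors of the alternating product cancel in pairs, together with their connections, and any two trivialisations differ by a constant. So the form vanishes on the axes, and hence is zero. The function is thus constant, and evaluation at integral points over the origin shows that it is zero.

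It follows that the third differences of $\theta$ on $\Gamma$ vanish. So $\theta$ is the sum of a quadratic form and an additive map, and both extend to $\Gamma\otimes\Q$. By~\eqref{eq:equiv},
\[
\ell(y+v)=\ell(y)+v,\qquad\theta(y+v)=\theta(y)+\tfrac12[\ell(y),v].
\]
The dependence on $v$ is therefore $\Q_p$-affine, and $\ell$ and $\theta$ extend to polynomials on $M_{\Q_p}$.
\end{proof}

Let $u$, $x_u$ and $\kappa$ be as in Section~\ref{sec:results}, and let $y_u\in\Gamma$ lie over $x_u$. The points
$\kappa^\natural(z):=(\kappa(z),\,y_u+(p-1)\sum z_iy_i)$ lie in one residue polydisk of $T^\natural$. By continuity,
\begin{equation}\label{eq:kappa}
L(\kappa^\natural(z)+v)=K\bigl(\iota(y_u)+(p-1)z+v\bigr)\qquad(z\in\Z_p^r,\ v\in V).
\end{equation}
As $L$ is a local analytic isomorphism, $K$ has generic rank $d+g$. The Zariski closure of its image thus has dimension $d+g$. Restricting $K$ to a general affine subspace of that dimension shows that this closure has degree at most $2^{d+g}$.

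\section{The curve modulo $p^2$}\label{sec:frob}

Choose $b'\in C(\Z_p)$ not congruent to $b$, and let $X:=C_{\Z_p}\setminus b$ and $X':=C_{\Z_p}\setminus b'$. The pullback of $T^\natural\to T$ by $\wt{j_b}$ is a $V$-torsor on $C_{\Z_p}$, whose class is an isomorphism $V^\vee\to\rmH^1(C,\calO)$. The line bundles $\calO(2gb)$ and $\calO(2gb')$ have no $\rmH^1$. Hence $\wt{j_b}$ has lifts $s\colon X\to T^\natural$ and $s'\colon X'\to T^\natural$ with
\[
s'=s+v,\qquad v\in V\otimes\rmH^0\bigl(C,\calO(2gb+2gb')\bigr).
\]
We write $L,\Omega,\alpha,\xi$ also for the pullbacks by $s$, and add a prime for those by $s'$. By~\eqref{eq:equiv} we have $L'=Lv$, and so $\Omega'=\Omega+[\Omega,v]+\de v$. In particular, $\Omega$ has a pole of order at most $2g+1$ at $b$.

\begin{Lemma}\label{lem:noprim}
Let $\mu\in H^\vee_k$, $f\in\calO(X_k)$ and $f'\in\calO(X'_k)$ satisfy $\de f+\mu(\alpha)=0$ and $f'-f+\mu(v)=0$. Then $\mu=0$, and $f=f'$ is constant.
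\end{Lemma}

\begin{proof}
The class of $\mu(v)$ in $\rmH^1(C_k,\calO)$ is zero, so $\mu$ vanishes on $V$. Then $f=f'$ is constant, and $\mu$ is an invariant form on $J_k$ whose pullback to $C_k$ is zero.
\end{proof}

Let $F$ be the $k$-linear Frobenius endomorphism of $C_k$. Choose lifts of Frobenius $\Phi$ on $\calO(X)^\dagger$ and $\Phi'$ on $\calO(X')^\dagger$ (see~\cite{vdP}). For $u\in X(\F_p)$, $\Phi$ is a contraction of $X(\Z_p)_u$; let $\tilde u$ be its fixed point. We now translate $L$ and $K$ on the left so that $L(\tilde u_0)=0$ for one $u_0\in X(\F_p)$. This preserves \eqref{eq:equiv}, \eqref{eq:taylor}, Proposition~\ref{prop:K} and~\eqref{eq:kappa}. Let $\frg_1:=V+p\frg$, a Lie subalgebra of $\frg$.

\begin{Proposition}\label{prop:frob}
There is a linear map $\nu\colon H\to pW$ such that, for the isomorphism of Lie algebras
\[
\phi\colon\frg\to\frg_1,\qquad (h,w)\mapsto(\phi h,\ pw+\nu h),
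\]
the functions $\Theta:=\phi(L)^{-1}\,\Phi^*L$ and $\Theta':=\phi(L')^{-1}\,\Phi'^*L'$ lie in $\frg_1\otimes\calO(X)^\dagger$ and $\frg_1\otimes\calO(X')^\dagger$, respectively.
\end{Proposition}

\begin{proof}
We first invert $p$. For any $\nu\colon H\to W_{\Q_p}$ the formula defines an automorphism of $G_{\Q_p}$, by Lemma~\ref{lem:bracket}. The two components of $\Theta$ satisfy
\begin{equation}\label{eq:dTheta}
\de\Theta_1=\Phi^*\alpha-\phi\alpha,\qquad
\de\Theta_2+\nu\alpha=\Phi^*\xi-p\xi+\tfrac12[\Theta_1,\Phi^*\alpha+\phi\alpha],
\end{equation}
where $\phi$ denotes the map on $H$. The coordinates of $\alpha$ form a basis of the first Monsky-Washnitzer cohomology of $X$, which is the crystalline cohomology of $C_{\F_p}$ with $p$ inverted. So $\Theta_1$ is overconvergent, and there is a unique $\nu$ for which $\Theta_2$ is overconvergent. On $X'$ we get a $\nu'$ in the same way.

Using $\nu$ on both charts, we have on $X\cap X'$
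\begin{equation}\label{eq:trans}
\Theta'=\phi(v)^{-1}\,\Theta\,\eps\,\Phi'^*v,\qquad\text{with }\eps:=(\Phi^*L)^{-1}\,\Phi'^*L .
\end{equation}
Here $\eps$ is parallel transport from $\Phi$ to $\Phi'$ for a unipotent connection. Such connections are overconvergent (see \cite[\S2]{Bes1}), so $\eps$ is overconvergent, and by~\eqref{eq:taylor} it has values in $p\frg$. It follows that $(\nu-\nu')\alpha'$ is exact on $X\cap X'$. Restriction from $X'$ to $X\cap X'$ is injective on $\rmH^1$, so $\nu=\nu'$.

For integrality we use the following principle. Let $\mu\in H^\vee[1/p]$, $f\in\calO(X)^\dagger[1/p]$ and $f'\in\calO(X')^\dagger[1/p]$, with $f(\tilde u_0)=0$. \emph{If $\de f+\mu(\alpha)$ and $f'-f+\mu(v)$ are integral, then so are $\mu$, $f$ and $f'$.} Indeed, if not, multiply by the least power of $p$ that makes all three integral, and reduce modulo $p$. By Lemma~\ref{lem:noprim} and $f(\tilde u_0)=0$, all three reductions are zero, a contradiction.

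Pullbacks of $1$-forms by $\Phi$ are divisible by $p$. So, by \eqref{eq:dTheta} and~\eqref{eq:trans}, the principle applies with $\mu=0$ to the coordinates of $\Theta_1$ and $\Theta_1'$ in a basis of $V+pH$. The brackets in \eqref{eq:dTheta} and~\eqref{eq:trans} then have values in $[V+pH,V+pH]\subset pW$. Hence the principle also applies to the coordinates of $\nu/p$, $\Theta_2/p$ and $\Theta_2'/p$. Finally, $\nu H\subset pW$ and $\phi H=V+pH$ give $\phi\frg=\frg_1$.
\end{proof}

We define
\[
\Lambda(h):=\phi^{-1}(h)^{-1}h\quad(h\in G_{\Q_p}),\qquad
\gamma:=\phi^{-1}(\Theta)^{-1}=\phi^{-1}(\Phi^*L)^{-1}L\ \in G(\calO(X)^\dagger),
\]
and similarly $\gamma'$ on $X'$. Then $\gamma(\tilde u)=\Lambda(L(\tilde u))$, and $\Lambda K$ is a polynomial map of degree at most $2$. We also write $\gamma$ for the reduction $X_k\to G_k$. It is our analogue of the finite polylogarithm.

The endomorphism $\psi:=p\phi^{-1}$ of $\frg$ has kernel $V_k$ on $\frg_k$, and so has the induced endomorphism of $H_k$. For $w\in X(k)$, let $S_w\subset G_k$ be the image under $\psi\circ\Omega$ of the tangent space of $X_k$ at $w$. As $j_b$ is an immersion, $S_w$ is a line with non-zero projection to $H_k$. It is a subgroup of $G_k$.

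From the definition and from~\eqref{eq:trans} we get
\begin{equation}\label{eq:ode}
\de\gamma=\gamma\,\Omega-\beta\,\gamma,\qquad\text{with }\beta:=\psi(\Phi^*\Omega/p),
\end{equation}
\begin{equation}\label{eq:pole}
\gamma=\psi(\eps/p)\cdot\phi^{-1}(\Phi'^*v)\cdot\gamma'\cdot v^{-1}.
\end{equation}
Modulo $p$, at a point $u$, both $\beta$ and $\psi(\eps/p)$ take their values in $S_{Fu}$; for the latter, use~\eqref{eq:taylor}. So the coset $S_{Fu}\gamma(u)$ is the object that we can control. It is also the one that occurs in the criterion.

\begin{Lemma}\label{lem:crit}
Let $u\in X(\F_p)$ be such that $T(\Z)_{\wt{j_b}(u)}\neq\emptyset$. Choose $y_u$ congruent to the $J^\natural$-component of $s(\tilde u)$. Then the polynomial map
\[
z\mapsto\Lambda K\bigl(\iota(y_u)+(p-1)z\bigr)
\]
has coefficients in $\frg$, and its reduction maps the $k$-points of $\Spec\ol A_u$ into $S_u\gamma(u)$.
\end{Lemma}

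\begin{proof}
Write $K(\iota(y_u)+(p-1)z)=L(\tilde u)\cdot(p\,\eta(z))$, with $\eta$ a polynomial of degree at most $2$. By \eqref{eq:kappa} and~\eqref{eq:taylor}, $\eta$ maps $\Z_p^r$ to $\frg$. As $p>2$, it has coefficients in $\frg$.

Use $\Omega$, and the origin $\wt{j_b}(\tilde u)$, to identify $T(\Z/p^2\Z)_{\wt{j_b}(u)}$ with $\frg/\frg_1$. By~\eqref{eq:taylor}, $\eta$ modulo $\frg_1$ agrees with $\ol\kappa$ on $\F_p^r$. Both have degree at most $2$, so they agree as polynomials. The line that defines $\ol A_u$ is the image of the tangent space of $X$ at $u$. So $\psi(\eta(z))\in S_u$ for every $k$-point $z$ of $\Spec\ol A_u$. Now use
\[
\Lambda\bigl(L(\tilde u)\cdot p\eta\bigr)=\psi(\eta)^{-1}\cdot\gamma(\tilde u)\cdot p\eta .
\]
\end{proof}

\section{Counting residue disks}\label{sec:count}

In this section $Q$ is either $G_k$ or a quotient of the vector group $H_k$, and $q:=\dim Q-1\geq1$. We write $\Omega$, $\gamma$ and $S_w$ for their images in $Q$. If all $S_w$ have image zero, we replace them by one fixed line; the statements following~\eqref{eq:pole} remain true.

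Choose a non-constant $\tau\in\rmH^0(C_k,\calO((2g+1)b))$, and let $\partial:=\de/\de\tau$. Let $\frd$ be a divisor of degree $O(1)$ that is at least $(2g+1)b$ plus twice the divisor of zeros of $\de\tau$. Put $\calL_a:=\rmH^0(C_k,\calO(a\frd))$. Then $\tau$ and the coordinates of $\Omega(\partial)$ are in $\calL_1$, and $\partial\calL_a\subset\calL_{a+1}$.

Let $D$ be the derivation of $k(C)\otimes k[Q]$ that is the sum of $\partial$ and the left-invariant vector field $\Omega(\partial)$. It commutes with left translations, and hence with right-invariant vector fields. Give the coordinates of $H$ weight $1$, and those of $W$ weight $2$. Invariant vector fields of either kind lower the weight of a polynomial, and do not raise its degree.

We start with a zero estimate in the style of Shidlovskii's lemma.

\begin{Lemma}\label{lem:zero}
Let $\calP\subset k[Q]$ be an $l$-dimensional space of polynomials of degree less than $p$, stable under left-invariant vector fields. Let $\Psi$ be a non-zero element of $\calL_a\otimes\calP$. Put $e:=l(a+l)$, and assume that $e\deg\frd<p$. Then there are $\Delta\neq0$ and $\Delta_0,\ldots,\Delta_{l-1}$ in $\calL_e$ with
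\[
\Delta=\sum_{i<l}\Delta_i\,D^i\Psi .
\]
\end{Lemma}

\begin{proof}
Take a basis $P_1,\ldots,P_l$ of $\calP$ adapted to the increasing filtration by weight. Let $\calW$ be the $k(C)$-span of all $D^i\Psi$. It is stable under $D$, and has a basis $\Psi,\ldots,D^{l'-1}\Psi$ with $l'\leq l$. The coordinates of these elements are in $\calL_{a+l}$.

Let $\Psi_0=P_j+\sum_{i<j}a_iP_i$ be in $\calW$, with $j$ minimal. Then $D\Psi_0$ is in $\calW$ and involves only $P_1,\ldots,P_{j-1}$, so $D\Psi_0=0$. The element $\Psi_0$ belongs to the reduced echelon basis of $\calW$. By Cramer's rule,
\[
\Delta\Psi_0=\sum_{i<l'}\Delta_iD^i\Psi,
\]
where $\Delta\neq0$, the $\Delta_i$ and the coordinates of $\Delta\Psi_0$ are minors up to sign, and so lie in $\calL_e$. Functions in the $k$-vector space $\Delta^{-1}\calL_e$ have degree less than $p$, so those killed by $\partial$ are constant. It therefore suffices to show that $\Psi_0\in k(C)$.

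Suppose that this is false. For $h\in\Lie Q$, let $R_h$ be the corresponding right-invariant vector field. Applying such fields repeatedly to $\Psi_0$, we reach a $\Psi_1\notin k(C)$ with $R_h\Psi_1\in k(C)$ for all $h$. Both $\Psi_1$ and the $R_h\Psi_1$ are killed by $D$ and have coefficients in $\Delta^{-1}\calL_e$. Hence $\mu(h):=R_h\Psi_1$ is in $k$.

The linear form $\mu$ vanishes on brackets. By Lemma~\ref{lem:bracket} it comes from $H_k^\vee$, and so it is a homomorphism on $Q$. Now $\Psi_1-\mu$ is killed by all $R_h$ and has degree less than $p$. Thus $\Psi_1=\mu+f$ with $f\in\Delta^{-1}\calL_e$ and $\mu\neq0$.

The equation $D\Psi_1=0$ says that $\de f=-\mu(\alpha)$. With $f':=f-\mu(v)$ we also have $\de f'=-\mu(\alpha')$. All poles of $f$ and $f'$ have order less than $p$, so they are poles of their differentials. Hence $f$ is regular on $X_k$ and $f'$ on $X_k'$. This contradicts Lemma~\ref{lem:noprim}.
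\end{proof}

We embed $X_k$ in $\A^{g+1}$ by means of $\rmH^0(C_k,\calO((2g+1)b))$. A constructible subset of an affine space of dimension $O(1)$ over $k$ is called \emph{bounded} if it is a boolean combination of $O(1)$ hypersurfaces of degree $O(1)$. A closed set is bounded if and only if the sum of the degrees of its components is $O(1)$. Closures of bounded sets are bounded. So are their images under maps of degree $O(1)$, and the loci over which such maps have infinite fibres. These facts follow from the constructibility theorems, applied to the universal families over $\Z$. The set of $(w,h)$ with $h\in S_w$ is bounded, because $\Omega$ has a pole of order $O(1)$.

\begin{Proposition}\label{prop:stepanov}
Let $Y\subset X_k\times Q$ be a bounded set of codimension at least $c$, with $1\leq c\leq q$. Assume that each fibre $Y_w$ is stable under left multiplication by $S_w$. Then
\[
\#\{u\in X(\F_p):\gamma(u)\in Y_u\}=O\bigl(p^{\,1-c/q'}\bigr),\qquad\text{with }q':=q+\max(q,c+1).
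\]
\end{Proposition}

\begin{proof}
\emph{Coordinates on the cosets.} Choose a linear form $\lambda$ on $Q$ that comes from $H_k^\vee$ and is non-zero on the general $S_w$. Let $\sigma(w)\in S_w$ satisfy $\lambda(\sigma(w))=1$. Enlarge $\frd$, keeping its degree $O(1)$, so that it contains the $w$ with $\lambda(S_w)=0$ and so that the coordinates of $\sigma$ are in $\calL_1$. We discard the points in the support of $\frd$, and the part of $Y$ over them. Put
\[
\pi(w,h):=\bigl(-\lambda(h)\sigma(w)\bigr)\cdot h\ \in\ \ker\lambda\cong\A^q .
\]
This is a polynomial of degree at most $2$ in $h$, with coefficients in $\calL_1$. It is invariant under left multiplication of $h$ by $S_w$.

The coordinates of $\pi(Fu,\gamma(u))$ are rational functions of $u$ of degree $O(p)$. Indeed, on $X_k$ the only poles come from $\sigma\circ F$. At $b$ we use~\eqref{eq:pole}: the first factor does not affect $\pi$, the second has a pole of order $O(p)$, the third is regular, and the fourth has a pole of order $O(1)$.

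\emph{The auxiliary polynomial.} Let $B\leq a<p$ be positive integers, to be chosen later. Consider
\[
\Psi(u,w,h)=\sum_{i<a}\ \sum_{j<B}\ \sum_{|I|<B}c_{i,j,I}\ \tau(u)^i\,\tau(w)^j\,\pi(w,h)^I,\qquad c_{i,j,I}\in k .
\]
These functions form a space of dimension at least $aB^{q+1}/q!$. We let $D$ act on the variables $u$ and $h$. Then every $D^i\Psi$ is invariant under left multiplication of $h$ by $S_w$. We want $\Psi\neq0$ such that
\begin{equation}\label{eq:conditions}
(D^i\Psi)(u,u,h)=0\qquad\text{for all $(u,h)\in Y$ and all $i<a$.}
\end{equation}
By invariance it suffices to impose this on $Y\cap\{\lambda=0\}$. That set is bounded, of dimension at most $q-c+1$.

On $\{\lambda=0\}$, each function in~\eqref{eq:conditions} is a section of the very ample line bundle $\calO(4a\frd)\boxtimes\calO(2B)$ on $C_k\times\PP^q$. The closure of $Y\cap\{\lambda=0\}$ has $O(1)$ components. Each has degree $O(aB^{q-c})$ for this bundle, because $B\leq a$ and the pullback of $\frd$ has square zero. On an irreducible projective variety, the linear forms span a space whose dimension is at most the degree plus the dimension of the variety. So \eqref{eq:conditions} amounts to $O(a^2B^{q-c})$ linear conditions.

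A non-zero solution therefore exists if $a=\lfloor\eps_1B^{c+1}\rfloor$, with $\eps_1>0$ small in terms of $g$. We take $B=\lfloor\eps_2p^{1/q'}\rfloor$, with $\eps_2>0$ small in terms of $g$. For $p$ large we then have $B\leq a<p$.

\emph{Its zeros.} Let $f(u):=\Psi(u,Fu,\gamma(u))$, a rational function on $C_k$ of degree $O(pB)$. We have $\de F=0$, and the term $\beta\gamma$ in~\eqref{eq:ode} is tangent to the coset $S_{Fu}\gamma(u)$. Hence
\begin{equation}\label{eq:chain}
(\partial^if)(u)=(D^i\Psi)(u,Fu,\gamma(u))\qquad\text{for all $i\geq0$.}
\end{equation}
At the points to be counted, $Fu=u$ and $\de\tau\neq0$. By~\eqref{eq:conditions}, and because $a<p$, $f$ vanishes at each of them to order at least $a$. If $f\neq0$, their number is $O(pB/a)=O(pB^{-c})$, as claimed.

\emph{Non-vanishing.} Choose $u_1\in X(k)$, with $u_1$ and $Fu_1$ outside $\frd$, such that $\Psi_1:=\Psi(\cdot,Fu_1,\cdot)$ is not zero. Let $\calP$ be the space of polynomials on $Q$ of degree at most $2B$ that are left-invariant under $S_{Fu_1}$. It is stable under left-invariant vector fields. Restriction to $\ker\lambda$ is injective on it, so its dimension $l$ is $O(B^q)$. Thus $l(a+l)=O(B^{q'})$, and for $\eps_2$ small Lemma~\ref{lem:zero} applies to $\Psi_1$. It gives
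\[
\Delta(u)=\sum_{i<l}\Delta_i(u)\,(D^i\Psi)(u,Fu_1,\gamma(u)).
\]
The morphism $F$ is constant modulo the $p$th power of the maximal ideal at $u_1$. So, if $f=0$, then \eqref{eq:chain} shows that $\Delta$ vanishes at $u_1$ to order at least $p$. But $\Delta$ is non-zero, of degree less than $p$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We use the following consequence of flatness. If a subvariety of $\A^j_{\Q_p}$ has dimension $i$ and degree $O(1)$, with $j=O(1)$, then the special fibre of its closure in $\A^j_{\Z_p}$ is bounded and has dimension at most $i$. To see this, take the closure in $\PP^j_{\Z_p}$, whose two fibres have the same Hilbert polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may ignore the disk of $b$.

(a) View $M$ as an affine space over $\Z_p$, and let $\Sigma\subset M\times G$ be the closure of the graph of $\Lambda K$. Then $\Sigma_k$ is bounded, of dimension at most $r+g$. Consider the map
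\begin{equation}\label{eq:sweep}
\{(w,\sigma,y,h):w\in X_k,\ \sigma\in S_w,\ (y,h)\in\Sigma_k\}\longrightarrow X_k\times G_k,\qquad
(w,\sigma,y,h)\mapsto(w,\sigma h).
\end{equation}
Its source has dimension at most $r+g+2$, and its target has dimension $2g+\rho$. Let $Y$ be the set of points with infinite fibre. It is bounded, each $Y_w$ is stable under $S_w$, and $\dim Y\leq r+g+1$. So its codimension is at least $c:=g+\rho-1-r$.

Suppose that $\ol A_u$ is infinite. By Lemma~\ref{lem:crit}, the map $z\mapsto\iota(y_u)+(p-1)z$ lifts to a morphism $\A^r_{\Z_p}\to\Sigma$. This morphism is injective on $k$-points, because $\Z_p^r$ is a direct summand of $M$. It sends the infinitely many $k$-points of $\Spec\ol A_u$ to points $(y,h)$ with $h\in S_u\gamma(u)$. Hence $\gamma(u)\in Y_u$. We apply Proposition~\ref{prop:stepanov} with $Q=G_k$ and $q=N$. As $g\geq2$, we have $c+1\leq N$, and so $q'=2N$.

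(b) Now let $\Sigma\subset G$ be the closure of the image of $\Lambda K$. As at the end of Section~\ref{sec:param}, its generic fibre has dimension at most $d+g$ and degree at most $2^{d+g}$. So $\Sigma_k$ is bounded, whatever $r$ is. Let $Y_w:=S_w\Sigma_k$. Then $Y$ has codimension at least $g+\rho-2-d$. If $\ol A_u\neq0$, then $\gamma(u)\in Y_u$ by Lemma~\ref{lem:crit}. We conclude as in~(a).

(c) The image of the $H$-component of $\Lambda K$ is an affine subspace of dimension at most $d_0+g$. The special fibre of its closure is contained in a translate $h_0+H_0$ of a subspace $H_0\subset H_k$ of dimension $d_0+g$. Take $Q:=H_k/H_0$ and $Y_w:=h_0+S_w$. Again $\ol A_u\neq0$ implies $\gamma(u)\in Y_u$. Here $c=q=g-d_0-1$, so Proposition~\ref{prop:stepanov} gives the exponent $(q+1)/(2q+1)$.
\end{proof}

For Theorem~\ref{thm:count} we must also treat the exceptional disks. Bounds of the following kind are proved in \cite{BD2} and~\cite{Bet}. For completeness we derive the one that we need from Lemma~\ref{lem:zero}.

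\begin{Lemma}\label{lem:disk}
If $d\leq g+\rho-2$, then $\#Z_u=O(1)$ for every $u\in C(\F_p)$.
\end{Lemma}

\begin{proof}
The two charts play symmetric roles in Lemma~\ref{lem:zero}, so we may assume that $u\in X(\F_p)$. Since $d+g<\dim G$, there is a non-zero polynomial $P$ on $G_{\Q_p}$ of degree $O(1)$ that vanishes on the image of $K$. By~\eqref{eq:kappa}, $P\circ L$ vanishes on $Z_u$. Scale $P$ so that $\Psi(h):=P(L(\tilde u)h)$ has integral coefficients and non-zero reduction.

Choose $\tau\in\rmH^0(C_{\Z_p},\calO((2g+1)b))$ that is a parameter at $\tilde u$. Then $D$ is defined over $\Z_p$ near $u$, and we can take $\frd$ disjoint from $u$. We have
\[
P\circ L=\sum_{i\geq0}a_i\,\frac{\tau^i}{i!},\qquad\text{with } a_i=(D^i\Psi)(\tilde u,0)\in\Z_p .
\]
Apply Lemma~\ref{lem:zero} to the reduction of $\Psi$, with $\calP$ the space of all polynomials of degree at most $\deg P$. The function $\Delta$ vanishes at $u$ to some order $O(1)$. Apply $D$ that many times to the identity of the lemma, and evaluate at $(u,0)$. This shows that $a_j$ is a unit for some $j=O(1)$.

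As $p$ is large, $j<p-1$, and so $v_p(p^i/i!)>j$ for all $i>j$. By Strassmann's theorem the series has at most $j$ zeros in $p\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Parts (b) and (c) follow from Theorem~\ref{thm:main}, \eqref{eq:EL} and Lemma~\ref{lem:disk}.

Let $r=g+\rho-2$, and let $u$ be as in Lemma~\ref{lem:crit}. In the coordinates of that lemma, $\Spec\ol A_u\subset\A^r$ is given by $g-1$ equations of degree at most $1$ and $\rho-1$ equations of degree at most $2$. Homogenise them to degrees $1$ and $2$. If $\ol A_u$ is finite, the refined B\'ezout theorem \cite[Theorem~12.3]{Ful} gives $\dim_{\F_p}\ol A_u\leq2^{\rho-1}$, with strict inequality if there is a solution at infinity.

A solution at infinity is a non-zero $z\in k^r$ at which the quadratic part of $\eta$ vanishes, and whose image in $\Lie J_k$ under the linear part of $\eta$ is tangent to the curve at $u$. This quadratic part, and this linear map to $\Lie J_k$, do not depend on $u$. So the $u\in X(k)$ for which such a $z$ exists form a bounded closed set.

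If this set is finite, it has $O(1)$ elements, and $\ol A_u$ is finite for the other $u$. The claim then follows from \eqref{eq:EL} and Lemma~\ref{lem:disk}. Otherwise the set is all of $X(k)$, and Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:disk} give
\[
\#Z\leq(2^{\rho-1}-1)\,\#C(\F_p)+O\bigl(p^{1-1/(2N)}\bigr).
\]
For $p$ large, the error term is at most $\#C(\F_p)$, by Weil's bound.
\end{proof}

\section{An example in which the hypothesis fails at every prime}\label{sec:example}

\begin{Proposition}
Let $C$ be a regular model of the genus $2$ curve $y^2=x^6+37$. Let $b$ be one of its two rational points at infinity, and let $U$ contain $b$. Then $r=2=g+\rho-2$. For every odd prime $p$ of good reduction, the algebra $\ol A_u$ at the reduction $u$ of $b$ is infinite.
\end{Proposition}

\begin{proof}
The maps $(x,y)\mapsto(x^2,y)$ and $(x,y)\mapsto(37/x^2,37y/x^3)$ give an isogeny from $J_\Q$ to the product of
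\[
E_1\colon y^2=x^3+37\qquad\text{and}\qquad E_2\colon y^2=x^3+37^2 .
\]
The curve $E_1$ has rank $2$, by the tables of Cassels~\cite{Cas}. The curve $E_2$ is $3$-isogenous to $x^3+y^3=74$, which has rank $0$ by those of Selmer~\cite{Sel}. So $r=2$. The two curves are not isogenous over $\Q$, so $\rho=2$.

Hence $\ol A_u$ is the quotient of $\F_p[z_1,z_2]$ by two equations. The first says that the image of $\ol\kappa(z)$ in $J(\Z/p^2\Z)_0=\Lie J_{\F_p}$ lies on the tangent line of the curve at $u$.

The invariant form of $E_2$ pulls back to a multiple of $\de x/y$, which vanishes at $b$. Scale it to a primitive invariant form $\omega$ on $J_{\Z_p}$. The tangent line is then the kernel of $\omega$ modulo $p$. As $E_2(\Q)$ is finite, $\omega$ kills the logarithms of all elements of $J(\Z)_0$. So the first equation vanishes identically.

The second equation has a solution, because $\wt{j_b}(b)$ is in the image of $\kappa$. Therefore $\Spec\ol A_u$ has dimension at least $1$.
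\end{proof}

\section{Some further remarks}\label{sec:remarks}

By Section~\ref{sec:example}, the exceptional set in Theorem~\ref{thm:main}(a) cannot always be made empty by a choice of $p$. We do not claim that our exponents are optimal. If the values $\gamma(u)$ behaved like random points, the exceptional sets would have bounded size on average over $p$, and the coefficient $2^{\rho-1}$ in Theorem~\ref{thm:count}(a) could be replaced by $1+o(1)$. We prove neither statement. The exponent $2/3$ in Theorem~\ref{thm:count}(c) is the one that \cite{Mit} and~\cite{HB} obtain for the truncated logarithm.

Our theorems concern the criterion and the set $Z$, which contains $U(\Z)$ but may be much larger. For $C(\Q)$ itself, bounds depending only on $g$ and $r$ are known by other methods (\cite{DGH}, \cite{Kuh}). They give no information on $Z$ or on the algebras $\ol A_u$.

\end{document}
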